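# A short proof of the robust contraction decomposition theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bandyapadhyay, Lochet, Lokshtanov, Marx, Misra, Neuen, Saurabh, Tale and Xue proved that the vertices of an $H$-minor-free graph $G$ can be partitioned in polynomial time into sets $Z_1,\dots,Z_p$ such that $\operatorname{tw}(G/(Z_i\setminus F))=O(p+|F|)$ for all $i$ and all $F\subseteq Z_i$. We give a short proof from the basic form of the Robertson–Seymour structure theorem and textbook facts. The proof also gives the stronger bound $O(p+\sqrt{p|F|})$, which is best possible.

## 1. Introduction

For $W\subseteq V(G)$, let $G/W$ be the graph obtained by contracting each component of $G[W]$ to a vertex.

Klein [12], dualising Baker's technique [3], showed that the edges of a planar graph can be partitioned into $p$ sets so that contracting any one of them leaves treewidth $O(p)$. This was extended to bounded genus by Demaine, Hajiaghayi and Mohar [7], and to $H$-minor-free graphs by Demaine, Hajiaghayi and Kawarabayashi [6].

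Vertex-deletion problems need a partition of the vertices that is *robust*: leaving a set $F$ uncontracted should give treewidth $O(p+|F|)$. Such partitions were found for planar graphs by Marx, Misra, Neuen and Tale [13], and for almost-embeddable graphs by Bandyapadhyay, Lochet, Lokshtanov, Saurabh and Xue [2]. The $H$-minor-free case was conjectured in [13] and proved by Bandyapadhyay et al. [1]. To our knowledge, theirs is the only previous proof. We give a much shorter proof of a stronger statement.

**Theorem 1.** *Let $H$ be a fixed graph. Given an $H$-minor-free graph $G$ and an integer $p\ge1$, one can compute in polynomial time a partition of $V(G)$ into (possibly empty) sets $Z_1,\dots,Z_p$ such that*
$$\operatorname{tw}\big(G/(Z_i\setminus F)\big)=O\big(p+\sqrt{p|F|}\big)$$
*for all $i$ and all $F\subseteq Z_i$. The hidden constant depends only on $H$.*

Since $\sqrt{p|F|}\le p+|F|$, this contains the main theorem of [1].

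**What is new.** The structure theorem splits $G$ into almost-embeddable torsos, which contain edges that are not in $G$. To contract such an edge, one must reserve a path through the part of $G$ below it. That path cuts through the layers that the other classes need to contract.

The proof in [1] controls this damage exactly. It changes the embeddings into "minimal" ones by surgery on surfaces and vortices (§3.1 there). It routes special paths through each layer, using a classification of vertex–face pairs (§3.2). It then builds explicit tree decompositions around these paths, using a treewidth bound from [2] (§3.3). Its gluing step needs a refined structure theorem, with at most three surface vertices in each adhesion set (§3.4).

We need none of these steps. Our proof rests on three observations.

1. Join one new root to the vortex boundaries and to the vertices that must be connected. It then suffices to reserve everything near the root or near $O(1)$ shortest paths from it.
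2. After contraction, the relevant part of a damaged layer is covered by few balls of radius 7. Menger's theorem and the absence of a large $K_{3,t}$ minor turn this cover into a small separator. This one argument handles both the reserved paths and the set $F$.
3. We glue tree decompositions in $G$ itself and contract only at the end, so torsos of the contracted graph never appear.

**Borrowed ideas.** Layering with the help of faces is used in [2, 12, 13]. Lemma 3(a) is the tree–cotree argument of [8, 9], and Lemma 3(b) uses Timár's parity argument [18]. A $K_{3,t}$ count similar to ours appears in [14]. Replacing vortices by paths follows [4, 10]. Realising torso edges by paths goes back to [6]. Passing one colour down to each child, charging $F$ to the children it meets, and bypassing edges between apices are adapted from [1]. We use without proof only standard facts and the results stated in Section 2.

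## 2. Tools

Hidden constants depend only on $H$, or on the parameter $g$ or $h$ of the lemma at hand. A vertex set is *connected* if it induces a connected subgraph. We identify paths and components with their vertex sets when convenient. We write $N(X)$ and $N[X]$ for open and closed neighbourhoods.

A *bramble* is a family of nonempty connected sets, any two of which intersect or are joined by an edge. A set *hits* a family if it meets every member. We use Menger's theorem and the following facts.

* **(F1)** Let $\pi:V(G)\to V(G/W)$ be the quotient map. Applying $\pi$ to the bags turns a tree decomposition of $G$ into one of $G/W$. Applying $\pi^{-1}$ turns one of $G/W$ into one of $G$.
* **(F2)** In a tree decomposition, every clique lies in some bag and every bramble is hit by some bag. If every bramble of $G$ can be hit by at most $k$ vertices, then $\operatorname{tw}(G)<k$ [17].
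* **(F3)** By Euler's formula, a graph of Euler genus at most $g$ has no $K_{3,2g+3}$ minor. For fixed $g$, if such a graph is connected, a cellular embedding of Euler genus at most $g$ can be found in polynomial time [15].

A graph $\tau$ is *$h$-almost-embeddable* if it has a set $A$ of at most $h$ *apices* such that $\tau-A=G_0\cup G_1\cup\dots\cup G_s$, where $s\le h$ and the following hold.

* $G_0$ is embedded in a surface of Euler genus at most $h$.
* The *vortices* $G_1,\dots,G_s$ are pairwise disjoint, and are assigned pairwise disjoint closed discs in the surface.
* The disc of a vortex meets $G_0$ exactly in the vertices $x_1,\dots,x_n$ that this vortex shares with $G_0$. They lie on the boundary of the disc in this order, and the vortex has a path decomposition $(B_1,\dots,B_n)$ with $x_k\in B_k$ and $|B_k|\le h$.

The *adhesion sets* at a node of a tree decomposition are the intersections of its bag with the neighbouring bags. Its *torso* is the graph induced by its bag, with these sets made into cliques.

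**Theorem 2** (Robertson and Seymour [16]; algorithms in [5, 11]). *For every $H$ there is an $h$ such that every $H$-minor-free graph has a tree decomposition whose adhesion sets have size at most $h$ and whose torsos are $h$-almost-embeddable. The decomposition and the almost-embeddings can be computed in polynomial time.*

A *robust family* in a graph $G$ is a sequence $Z_1,\dots,Z_p$ of disjoint vertex sets, with no edges between different sets, such that
$$\operatorname{tw}\big(G/(Z_i\setminus F)\big)=O\big(p+\sqrt{p|F|}\big)\quad\text{for every $i$ and every set $F$.}$$
The sets need not cover $V(G)$. We write $Z$ for their union and call a vertex *safe* if it is not in $N[Z]$.

## 3. Surfaces

A *triangulation* is a loopless graph, possibly with parallel edges, embedded in a closed connected surface so that every face is a disc bounded by a triangle. A *root path* of a rooted tree is a path from the root to some vertex.

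**Lemma 3.** *Let $\Delta$ be a triangulation of a surface of Euler genus at most $g$, and let $T$ be a spanning tree with root $r$. One can compute in polynomial time a union $K\ni r$ of at most $2g+1$ root paths with the following properties.*

*(a) $\Delta$ has a tree decomposition in which each bag is the union of $K$ and three root paths.*

*(b) Let $U$ be a nonempty connected set, let $Y$ be a component of $\Delta-U$, and put $\partial Y=Y\cap N(U)$. Then $\partial Y$ is connected, or each of its components meets $K$.*

*Proof.* Cutting the surface along $T$ leaves it connected, so the dual graph has a spanning tree $T^*$ that crosses no edge of $T$. By Euler's formula, at most $g$ edges of $\Delta$ are neither in $T$ nor crossed by $T^*$. Call them *leftover* edges. Let $K$ consist of $r$ and the root paths to their ends.

(a) Give each face, as a node of $T^*$, the bag consisting of $K$ and the root paths to its three corners. Every edge lies in a bag. A vertex $v\notin K$ lies exactly in the bags of the faces incident with the subtree $T_v$ rooted at $v$. No leftover edge has an end in $T_v$. The boundary of a thin neighbourhood of $T_v$ is a closed curve visiting exactly these faces. It crosses the edge from $v$ to its parent once, and otherwise crosses only edges crossed by $T^*$. So these faces form a subtree of $T^*$.

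(b) We add edge sets modulo 2. Given a cycle, we can cancel all edges crossed by $T^*$ by adding face boundaries, working from a root of $T^*$ towards its leaves. What remains has even degrees and uses only $T$ and leftover edges, so it is a sum of fundamental cycles of leftover edges. Thus every cycle is a sum of triangles and of cycles inside $K$.

Suppose a component $B\ne\partial Y$ of $\partial Y$ misses $K$. Let $\Phi$ be the set of edges between $U$ and $B$. A cycle inside $K$ has no edge in $\Phi$. A triangle with an edge in $\Phi$ has its third vertex in $U\cup B$, so it has exactly two edges in $\Phi$. Hence every cycle has an even number of edges in $\Phi$.

Now take an edge from $U$ to $B$ and an edge from $U$ to $\partial Y\setminus B$. Join them by a path in $U$ and a path in $Y$. This cycle has exactly one edge in $\Phi$, a contradiction. ∎

In a graph with a specified vertex $r$, an *ear* is a path of length at least two with both ends in $N(r)$ and no inner vertex in $N[r]$.

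**Lemma 4.** *Fix $g$. Given $p$, a graph $\Gamma$ of Euler genus at most $g$, and a vertex $r$, one can compute in polynomial time a robust family in $\Gamma$ such that*

* *all vertices of $N[r]$ are safe, and*
* *for every ear there is an ear with the same ends all of whose vertices are safe.*

*Proof.* We treat the components separately, choosing an arbitrary root in those not containing $r$. So assume that $\Gamma$ is connected and has an edge.

**Construction.** Embed $\Gamma$ cellularly using (F3). Put a new *face vertex* in each face and join it to every corner of that face. This gives a triangulation $\Delta$ with $\Gamma$ as an induced subgraph. Face vertices are pairwise non-adjacent, and the neighbourhood of each is connected in $\Gamma$. Hence:

> $(\ast)$ If $X$ is connected in $\Delta$, then replacing each face vertex of $X$ by its neighbours gives a set $X^\circ$ that is connected in $\Gamma$.

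Distances are measured in $\Delta$ unless stated otherwise. The *level* $\lambda(v)$ is the distance from $r$ to $v$. Take a breadth-first search tree of $\Delta$ rooted at $r$, so that a root path has at most one vertex on each level. Let $K$ be given by Lemma 3. For $i=1,\dots,p$ put
$$I_i=\{10i,\ 10(i+p),\ 10(i+2p),\ \dots\},$$
$$Z_i=\{v\in V(\Gamma):\ \operatorname{dist}(v,K)\ge4\ \text{ and }\ |\lambda(v)-j|\le1\text{ for some }j\in I_i\}.$$
These sets are disjoint, and no edge joins two of them.

**Ears.** Let $U$ consist of $K$ and all vertices of level at most 2. This set is connected and has distance at least 4 from $Z$. So every vertex of $\Gamma$ within distance 2 of $U$ is safe, including all of $N_\Gamma[r]$.

Consider a maximal subpath of an ear outside $U$. It lies in a component $Y$ of $\Delta-U$ and has its ends in $\partial Y$. Since $K\subseteq U$, Lemma 3(b) shows that $\partial Y$ is connected. By $(\ast)$, we can replace the subpath by a path of $\Gamma$ inside $(\partial Y)^\circ$. The new vertices are within distance 2 of $U$, so they are safe. They have level at least 2, so they are outside $N_\Gamma[r]$. Doing this for every such subpath gives a walk containing the required ear.

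**Separators.** Fix $i$ and $F$. Put $W=Z_i\setminus F$ and $J=\Delta/W$, with quotient map $\pi$. Since $\Gamma/W$ is a subgraph of $J$, it remains to bound $\operatorname{tw}(J)$.

For $j\in I_i$, let the *band* $L_j$ be the set of vertices on levels $j-4,\dots,j+4$. The bands are disjoint, and every component of $\Delta[W]$ lies in a single band. For a root path $P$, let $P_j^-$ be its part on levels less than $j-4$, and $P_j^+$ its part on levels greater than $j+4$.

**Claim.** *For every root path $P$ and every $j\in I_i$, some set $S_j\subseteq V(J)$ of size $O(1+|F\cap L_j|)$ meets all paths of $J$ from $\pi(P_j^-)$ to $\pi(P_j^+)$.*

We may assume $P_j^+\ne\emptyset$. The vertices of level less than $j$ form a connected set. Delete them from $\Delta$, and let $Y$ be the component containing $P_j^+$. Then $\partial Y$ consists of the vertices of $Y$ on level $j$, one of which is on $P$. Put
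$$M=(K\cup P\cup F)\cap L_j,\qquad J_j=J[\pi(L_j)].$$
We have $|M|\le 9(2g+2)+|F\cap L_j|$. By Lemma 3(b), every component of $\partial Y$ meets $M$.

*First we show that every vertex of $\pi(\partial Y)$ is within distance 7 of $\pi(M)$ in $J_j$.* Given $v\in\partial Y$, follow a path in $\partial Y$ from $v$ to $M$. Stop at the first vertex $w$ within distance 4 of $K\cup P\cup F$. A path of length at most 4 from $w$ stays in $L_j$, so $\pi(w)$ is within distance 4 of $\pi(M)$ in $J_j$. If $w\ne v$, let $X$ be the part of the path before $w$. It lies on level $j$ and has distance at least 5 from $K\cup F$, so $X^\circ\subseteq W$. By $(\ast)$, $\pi(X^\circ)$ is a single vertex. In $J_j$ this vertex is within distance 1 of $\pi(v)$ and within distance 2 of $\pi(w)$. The total is at most $1+2+4=7$.

*Next we count disjoint paths.* The sets $\pi(P_j^-)$ and $\pi(P_j^+)$ are connected, disjoint, and outside $J_j$. Contract them to vertices $x$ and $y$. Every connected set of $\Delta$ containing $P_j^-$ and $P_j^+$ meets $\partial Y$, so every $x$–$y$ path has an inner vertex in $\pi(\partial Y)$.

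Take any family of internally disjoint $x$–$y$ paths. For $z\in\pi(M)$ and $0\le d\le7$, consider the paths of the family that meet the ball of radius $d$ around $z$ in $J_j$, but no smaller ball around $z$. Say there are $t$ of them. If $d=0$, then $t\le1$. If $d\ge1$, the ball of radius $d-1$ is connected, avoids these $t$ paths, and has a neighbour in the interior of each. This ball, $x$, $y$ and the $t$ interiors form a $K_{3,t}$ minor, so $t\le2g+2$ by (F3).

Every path of the family is counted for some pair $(z,d)$. So the family has at most $8(2g+2)|M|$ paths, and Menger's theorem proves the claim.

**Treewidth.** Put $m=p+\sqrt{p|F|}$. Call $j\in I_i$ *light* if $|F\cap L_j|\le m$. At most $|F|/m$ indices are not light. So the first light index, and the gap between any two consecutive light indices, are at most $10p(1+|F|/m)\le10m$.

Let $\mathcal B$ be a bramble in $J$. By Lemma 3(a), (F1) and (F2), the images of at most $2g+4$ root paths together hit $\mathcal B$. By (F2), it now suffices to show that, for each root path $P$, the members of $\mathcal B$ meeting $\pi(P)$ can be hit by $O(m)$ vertices.

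Take the sets $S_j$ of the claim for $P$. They have size $O(m)$ when $j$ is light. Let $k$ be the least light index such that every member meeting $\pi(P_k^+)$ also meets $S_k$. It exists because $P_k^+$ is empty for large $k$.

If $k$ is the first light index, take $S_k$ and the images of the vertices of $P$ on levels at most $k+4$.

Otherwise let $j$ be the preceding light index. By the choice of $k$, some member $B$ meets $\pi(P_j^+)$ and avoids $S_j$. The union of $B$ with any member is connected, so every member meeting $\pi(P_j^-)$ meets $S_j$. Take $S_j$, $S_k$, and the images of the vertices of $P$ on levels $j-4,\dots,k+4$.

In both cases we have taken $O(m)$ vertices, and they hit all members meeting $\pi(P)$. ∎

## 4. Vortices and apices

A *$Q$-path* is a path with two distinct ends in $Q$ and no inner vertex in $Q$. Given a robust family, call an edge *free* if no clique containing both its ends meets $Z$. An edge with a safe end is free, and no end of a free edge is in $Z$.

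**Lemma 5.** *Fix $h$. Let $\tau$ be a subgraph of a graph with a given $h$-almost-embedding, and let $Q\subseteq V(\tau)$ with $|Q|\le h$. Given $p$, one can compute in polynomial time a robust family in $\tau$, disjoint from $Q$, such that for every $Q$-path there is a $Q$-path with the same ends all of whose edges are free.*

*Proof.* Deleting edges preserves almost-embeddability, and adding isolated vertices to $\tau$ is harmless. So assume that $\tau$ itself is $h$-almost-embeddable, with apex set $A$ and embedded part $G_0$.

**Construction.** For each pair of vertices joined by a $Q$-path, fix one such path. Whenever an edge $aa'$ of this path has $a,a'\in A$, and $a,a'$ have a common neighbour $w\notin A\cup Q$, replace that edge by $awa'$. We obtain at most $h^2$ walks, each visiting $A$ at most $h$ times.

A vertex outside $A$ is a *terminal* if it is in $Q$, or if it immediately precedes or follows an apex on one of these walks. There are $O(1)$ terminals. Call the terminals and all vortex vertices *special*, and the other vertices of $\tau-A$ *ordinary*.

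Form $\Gamma$ from $G_0$ by adding the path $x_1\dots x_n$ for each vortex, and a new vertex $r$ adjacent to all special vertices of $G_0$. Then $\Gamma$ has Euler genus $O(1)$. Indeed, draw each path along the boundary of its disc and put a copy of $r$ inside the disc. Attach a pendant copy of $r$ to each remaining terminal of $G_0$. Then merge the $O(1)$ copies, using one handle for each merge.

Apply Lemma 4 to $\Gamma$ and $r$, obtaining $Z_1,\dots,Z_p$. The ordinary vertices are exactly the vertices of $\Gamma-N_\Gamma[r]$, and each has the same incident edges in $\Gamma$ as in $\tau-A$. All vertices of $Z$ are ordinary. It follows that:

* $Z$ avoids $A\cup Q$, and no edge of $\tau$ joins two different sets $Z_i$;
* every special vertex is safe in $\tau$, as is every ordinary vertex that is safe in $\Gamma$.

**Treewidth.** Let $W=Z_i\setminus F$. Then $\tau[W]=\Gamma[W]$, and $W$ contains no vortex vertex. Take an optimal tree decomposition of $\Gamma/W$. In every bag, delete $r$, replace each vortex boundary vertex $x_k$ by its vortex bag $B_k$, and add $A$. Every vertex and edge of $\tau/W$ is now covered. For a vortex vertex $v$, the vertices $x_k$ with $v\in B_k$ form a path in $\Gamma/W$, so the new bags containing $v$ form a subtree. We thus have a tree decomposition of $\tau/W$, and
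$$\operatorname{tw}(\tau/W)\le h\big(\operatorname{tw}(\Gamma/W)+2\big).$$
So the family is robust in $\tau$.

**Paths.** Consider one of our walks. Each maximal run of ordinary vertices on it is preceded and followed by special vertices, and forms an ear of $\Gamma$ with them. Replace each of these ears by a safe ear from Lemma 4. The inner vertices of the new ears are ordinary, so the result is a walk in $\tau$ with no inner vertex in $Q$.

Every vertex of this walk outside $A$ is safe, so each of its edges with an end outside $A$ is free. If one of its edges has both ends in $A$, then by construction all common neighbours of these ends lie in $A\cup Q$. That edge is therefore free too. The walk contains the required $Q$-path. ∎

## 5. Proof of Theorem 1

Compute the tree decomposition of Theorem 2 and root it. Write $\beta(t)$ for the bag of a node $t$.

**Pieces.** For a nonempty connected set $D\subseteq V(G)$, the nodes whose bags meet $D$ form a subtree. Let $t_D$ be its top node, and put $X_D=D\cap\beta(t_D)$. Define *pieces* recursively: the components of $G$ are pieces, and for each piece $D$ the components of $G[D\setminus X_D]$ are pieces, called the *children* of $D$. The nonempty sets $X_D$ partition $V(G)$, so there are at most $|V(G)|$ pieces. Neighbourhoods below are taken in $G$.

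We check from the top down that $N(D)\subseteq\beta(t_D)$ and $|N(D)|\le h$ for every piece. This is trivial for components of $G$. Let $D'$ be a child of $D$. Then $t_{D'}$ is a proper descendant of $t_D$, and
$$N(D')\subseteq X_D\cup N(D)\subseteq\beta(t_D).$$
Each vertex of $N(D')$ also shares a bag with a vertex of $D'$, at or below $t_{D'}$. It therefore lies in every bag on the path from $t_D$ to $t_{D'}$. So $N(D')$ is contained in $\beta(t_{D'})$ and in an adhesion set at $t_D$, as required.

Let $\tau_D$ be the graph $G[X_D\cup N(D)]$ with $N(D')$ made into a clique for every child $D'$. By the previous paragraph, $\tau_D$ is a subgraph of the torso at $t_D$. Apply Lemma 5 to $\tau_D$ with $Q=N(D)$. This gives a robust family $Z_1^D,\dots,Z_p^D\subseteq X_D$, with union $Z^D$.

**The partition.** Give each piece $D$ a colour $c(D)\in\{1,\dots,p\}$, from the top down. Components of $G$ get colour 1. For a child $D'$ of $D$, the clique $N(D')$ of $\tau_D$ meets at most one of the sets $Z_i^D$. If it meets $Z_i^D$, put $c(D')=i$. If it meets none, put $c(D')=c(D)$.

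For each piece $D$, give the vertices of $Z_i^D$ colour $i$, and give the vertices of $X_D\setminus Z^D$ colour $c(D)$. Let $Z_i$ be the set of all vertices of colour $i$. All of this takes polynomial time.

**Claim 1.** *For every piece $D$, any two vertices of $N(D)$ are joined by a path of $G$ whose inner vertices lie in $D$ and have colour $c(D)$.*

We use induction on $|D|$. Since $D$ is connected, the two vertices are joined by a path with all inner vertices in $D$. Skipping its visits to the children of $D$ gives an $N(D)$-path in $\tau_D$. By Lemma 5, there is such a path with only free edges. Its inner vertices lie in $X_D\setminus Z^D$, so they have colour $c(D)$.

If an edge of this path is not in $G$, its ends lie in $N(D')$ for some child $D'$. As the edge is free, $N(D')$ misses $Z^D$, so $c(D')=c(D)$. By induction, we can replace the edge by a path whose inner vertices lie in $D'$ and have this colour. The resulting walk contains the required path, proving Claim 1.

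Now fix $i$ and $F\subseteq Z_i$. Put $m=p+\sqrt{p|F|}$, and let $\pi$ be the quotient map from $G$ to $G/(Z_i\setminus F)$.

**Claim 2.** *Each $\tau_D$ has a tree decomposition in which every bag $B$ satisfies $|\pi(B)|=O(m)$.*

Let $F_D$ be the union of $F$ and the sets $N(D')$ for the children $D'$ of $D$ that meet $F$. The children are disjoint, so $|F_D|\le(h+1)|F|$. Put $W_D=Z_i^D\setminus F_D$, a subset of $Z_i\setminus F$.

We show that $\pi(u)=\pi(v)$ for every edge $uv$ of $\tau_D[W_D]$. This is clear if $uv\in E(G)$. Otherwise $u,v\in N(D')$ for some child $D'$. Then $c(D')=i$ because $u\in Z_i^D$, and $D'$ misses $F$ because $u\notin F_D$. Claim 1 gives a $u$–$v$ path in $G[Z_i\setminus F]$, as needed.

So $\pi$ is constant on each component of $\tau_D[W_D]$. By robustness, $\tau_D/W_D$ has a tree decomposition of width $O(m)$. Lifting it to $\tau_D$ by (F1) proves Claim 2.

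**Gluing.** For each piece $D$, take the decomposition from Claim 2 and add $N(D)$ to all its bags. For each child $D'$, the clique $N(D')$ lies in one of these bags. Join the node of that bag to any node of the decomposition for $D'$.

Every edge leaving $D'$ ends in $N(D')$, and both joined bags contain $N(D')$. By induction on $|D|$, the decompositions for $D$ and its descendants therefore form a tree decomposition of $G[D\cup N(D)]$. Joining the trees for the components of $G$ gives a tree decomposition of $G$ in which every bag $B$ satisfies $|\pi(B)|=O(m)$. By (F1),
$$\operatorname{tw}\big(G/(Z_i\setminus F)\big)=O(m).\qquad∎$$

## 6. The bound is best possible

Let $p\ge4$ and $k\ge1$ be integers, and partition the vertices of a sufficiently large square grid $G$ into $p$ classes in any way. Recall that the $s\times s$ grid has treewidth $s$ for $s\ge2$, and that $G-W$ is a subgraph of $G/W$.

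In a subgrid of side $s=\lfloor p/2\rfloor$, some class $Z_i$ has at most $s^2/p\le s/2$ vertices. Hence $\operatorname{tw}(G/Z_i)\ge s/2$.

In a subgrid of side $s=\lfloor\sqrt{pk}\rfloor$, some class $Z_i$ has at most $k$ vertices. Taking these as $F$ gives $\operatorname{tw}(G/(Z_i\setminus F))\ge s$.

So for some $i$ and some $F\subseteq Z_i$ with $|F|\le k$, the treewidth is $\Omega(p+\sqrt{pk})$. Thus Theorem 1 is tight up to a constant factor, even for planar graphs.

## References

1. S. Bandyapadhyay, W. Lochet, D. Lokshtanov, D. Marx, P. Misra, D. Neuen, S. Saurabh, P. Tale, J. Xue. Robust contraction decomposition for minor-free graphs and its applications. *ICALP 2025*, LIPIcs 334, article 17. Section numbers refer to the full version, arXiv:2412.04145.
2. S. Bandyapadhyay, W. Lochet, D. Lokshtanov, S. Saurabh, J. Xue. Subexponential parameterized algorithms for cut and cycle hitting problems on $H$-minor-free graphs. *SODA 2022*. arXiv:2111.14196.
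3. B. S. Baker. Approximation algorithms for NP-complete problems on planar graphs. *J. ACM* 41 (1994).
4. E. D. Demaine, F. V. Fomin, M. Hajiaghayi, D. M. Thilikos. Subexponential parameterized algorithms on bounded-genus graphs and $H$-minor-free graphs. *J. ACM* 52 (2005).
5. E. D. Demaine, M. Hajiaghayi, K. Kawarabayashi. Algorithmic graph minor theory: decomposition, approximation, and coloring. *FOCS 2005*.
6. E. D. Demaine, M. Hajiaghayi, K. Kawarabayashi. Contraction decomposition in $H$-minor-free graphs and algorithmic applications. *STOC 2011*.
7. E. D. Demaine, M. Hajiaghayi, B. Mohar. Approximation algorithms via contraction decomposition. *Combinatorica* 30 (2010).
8. V. Dujmović, P. Morin, D. R. Wood. Layered separators in minor-closed graph classes with applications. *J. Combin. Theory Ser. B* 127 (2017).
9. D. Eppstein. Diameter and treewidth in minor-closed graph families. *Algorithmica* 27 (2000).
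10. M. Grohe. Local tree-width, excluded minors, and approximation algorithms. *Combinatorica* 23 (2003).
11. M. Grohe, K. Kawarabayashi, B. Reed. A simple algorithm for the graph minor decomposition: logic meets structural graph theory. *SODA 2013*.
12. P. N. Klein. A linear-time approximation scheme for TSP in undirected planar graphs with edge-weights. *SIAM J. Comput.* 37 (2008).
13. D. Marx, P. Misra, D. Neuen, P. Tale. A framework for parameterized subexponential algorithms for generalized cycle hitting problems on planar graphs. *SODA 2022*. arXiv:2110.15098.
14. D. Marx, Ma. Pilipczuk, Mi. Pilipczuk. Pattern-sparse tree decompositions in $H$-minor-free graphs. arXiv:2603.29825 (2026).
15. B. Mohar. A linear time algorithm for embedding graphs in an arbitrary surface. *SIAM J. Discrete Math.* 12 (1999).
16. N. Robertson, P. D. Seymour. Graph minors. XVI. Excluding a non-planar graph. *J. Combin. Theory Ser. B* 89 (2003).
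17. P. D. Seymour, R. Thomas. Graph searching and a min-max theorem for tree-width. *J. Combin. Theory Ser. B* 58 (1993).
18. Á. Timár. Boundary-connectivity via graph theory. *Proc. Amer. Math. Soc.* 141 (2013).
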